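# A short proof that Feedback Vertex Set can be solved in deterministic time O*(3.58^k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kociumaka and Pilipczuk proved that Feedback Vertex Set can be solved deterministically in time $O^*(3.592^k)$ and polynomial space. Their proof relies on a computer, as does the later $O^*(3.460^k)$ bound of Iwata and Kobayashi. We prove the bound $O^*(3.58^k)$ using one two-way branching rule and two numerical inequalities that can be checked by hand. A small variant, also checked by hand, gives $O^*(3.449^k)$.

## 1. Introduction

A *feedback vertex set* of an undirected graph $G$ is a set of vertices that meets every cycle. A *solution* of $(G,k)$ is a feedback vertex set of size at most $k$. The notation $O^*$ hides factors polynomial in the input size.

**Theorem 1.** *There is a deterministic algorithm that finds a solution of $(G,k)$, or reports that none exists, in time $O^*(3.58^k)$ and polynomial space.*

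### Previous results

Cao, Chen and Liu [2] obtained the deterministic bound $O^*(3.83^k)$. Two later works reach $O^*(3.592^k)$ or better.

* Kociumaka and Pilipczuk [7] obtained $O^*(3.592^k)$. They use iterative compression and fourteen branching rules, whose branching vectors are generated and evaluated by a script. Their computer-free argument gives $O^*(3.619^k)$.
* Iwata and Kobayashi [6] obtained $O^*(3.460^k)$ by refining Cao's highest-degree branching [1]. Their measure has 29 numerically optimized constants, and a program verifies thousands of inequalities. Their computer-free argument gives $O^*(4^k)$.

The bound $O^*(3.460^k)$ was still quoted as the deterministic record in November 2026 [10]. Randomized algorithms achieve $O^*(3^k)$ [3] and $O^*(2.7^k)$ [9].

Kundu et al. [8] state a randomized $O^*(2^{o(k)})$ bound and announce a deterministic algorithm in a companion paper. Their approach assumes recently claimed subexponential algorithms for counting satisfying assignments. We use none of that machinery and claim no improvement over those conditional results.

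### What is new

Theorem 1 implies the main theorem of [7] at full strength. Its proof needs no iterative compression, no classification of local configurations, and no computer. Section 5, which is not needed for Theorem 1, lowers the base to $3.449$ and so slightly improves on [6].

The new idea is to grow a set $W$ of *marked* vertices that contains two kinds of vertices: those we have decided to keep, and undecided vertices of degree at most 3. Since $W$ grows freely through the second kind, we never have to branch on a degree-4 vertex with no edge to $W$, unless $W$ is empty. This removes one of the two tight cases in the $4^k$ analysis of [6].

Several ingredients are borrowed. Highest-degree branching is from [1]. The general shape of the measure and the exchange argument (C3) below appear in [6]. Leaving degree-3 vertices to matroid parity goes back to [11, 2], and Lemma 2 adapts the reduction in [7].

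We prove everything we use except the following classical theorem. Both [6] and [7] also use matroid parity as a black box.

**Graphic matroid parity** (Lovász; see Gabow and Stallmann [4, 5]). *Given a multigraph whose edges are partitioned into pairs, one can find in deterministic polynomial time a largest collection of pairs whose union contains no cycle.*

## 2. Preliminaries

Our graphs have no loops but may have parallel edges. Two parallel edges form a cycle. The degree $d(v)$ is the number of edges at $v$.

A *cleaning step* does one of two things:

* it removes a vertex of degree at most 1; or
* it *bypasses* a vertex of degree 2 that has two distinct neighbours, replacing it by a new edge between them.

To *clean* a graph is to apply such steps as long as possible. In a clean graph all degrees are at least 2, and the two edges at any vertex of degree 2 are parallel.

**(C1)** *Cleaning increases no degree and does not decrease $\sum_u (d(u)-2)$. A bypass changes the degree of no remaining vertex.*

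The claims about degrees are immediate. The sum equals $2(|E|-|V|)$, and a step lowers $|V|$ by one and $|E|$ by at most one.

**(C2)** *Every solution after cleaning is a solution before cleaning. If there is a solution before, there is one after.*

Indeed, a vertex of degree at most 1 lies on no cycle. A bypass only shortens cycles, and in a solution the bypassed vertex can be replaced by a neighbour.

Call a vertex $v$ of a clean graph $G$ *forced* if $G-v$ has a vertex of degree at most 1.

**(C3)** *If $v$ is forced and $(G,k)$ has a solution, then some solution contains $v$.*

Let $u$ have degree at most 1 in $G-v$. Since $G$ is clean, at least two edges join $u$ and $v$, so every solution contains $u$ or $v$. Every cycle through $u$ passes through $v$, so $u$ can be replaced by $v$.

**Lemma 2.** *Let $L$ be a set of vertices of degree 2 or 3 in a graph $H$. In polynomial time one can find a smallest feedback vertex set $Y$ of $H$ with $Y\subseteq L$, or report that none exists.*

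*Proof.* Subdivide every edge. For each $v\in L$ choose a pair $P_v$ of edges at $v$. These pairs are disjoint. Let $E_0$ be the set of unpaired edges.

Since $d(v)\le3$, a cycle passes through $v\in L$ exactly when it uses an edge of $P_v$. So $Y\subseteq L$ is a feedback vertex set exactly when $E_0\cup\bigcup_{v\in L\setminus Y}P_v$ contains no cycle. If $E_0$ contains a cycle, no such $Y$ exists. Otherwise contract $E_0$ and maximize $|L\setminus Y|$ by graphic matroid parity. ∎

## 3. The algorithm

A *state* $(G,W,k)$ consists of a clean graph $G$, a set $W$ of marked vertices, and an integer $k$. Two operations produce new states.

* **take**$(v)$: delete $v$, decrease $k$ by one, and clean. Vertices that disappear from $G$ also leave $W$.
* **mark**$(v)$: add $v$ to $W$.

Let $e(W)$ be the number of edges of $G[W]$. Let $D$ be the maximum of 4 and the degrees of the unmarked vertices. Define

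$$X=\sum_{u\in W}(d(u)-2),\qquad \chi=\max(|W|-1,\,0)-e(W),\qquad \lambda=\min\Bigl(1,\frac{4.4}{D}\Bigr).$$

The *measure* of the state is

$$\mu=6k+\chi-\lambda X .$$

Note that $X\ge0$, and that $\mu=6k$ when $W=\emptyset$.

The algorithm is a depth-first search that starts from the cleaned input graph with $W=\emptyset$. A state with $\mu<0$ is discarded. Otherwise, if $G$ is empty, the algorithm stops and outputs the vertices taken on the current path. Otherwise the children of the state are given by the following rules.

> **Rule 1.** Suppose that $W\ne\emptyset$ and no edge leaves $W$. Apply Lemma 2 to $G[W]$, with $L$ the set of its vertices of degree at most 3. If $Y$ does not exist, there is no child. Otherwise **take** any one vertex $v\in Y$.
>
> **Rule 2.** If Rule 1 does not apply, choose an unmarked vertex $v$. If $D\ge5$, choose one of degree $D$. If $D=4$, choose one adjacent to $W$, or any vertex if $W=\emptyset$.
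>
> * (a) If $d(v)\le3$, **mark** $v$.
> * (b) If $d(v)\ge4$ and $v$ is forced, **take** $v$.
> * (c) Otherwise branch: **take** $v$ in one child and **mark** $v$ in the other.

In Rule 1 the set $Y$ is nonempty, because $G[W]$ has minimum degree at least 2 and so contains a cycle. If the search ends without output, the algorithm reports that there is no solution.

Both operations decrease $2|V(G)|-|W|$. Hence the search has depth at most $2n$ on an input with $n$ vertices. It uses polynomial space, and polynomial time per state.

## 4. Analysis

The *excess* of a vertex $u$ is $d(u)-2$. A vertex that has disappeared has excess 0.

**Lemma 3.** *The operation take$(v)$ has the following effects.*

1. *The total excess of any set $A\subseteq V(G)\setminus\{v\}$ falls by at most $d(v)$. If $v$ is not forced, it falls by exactly the number of edges from $v$ to $A$.*
2. *If $v\notin W$, then $\chi$ does not rise. If $v\in W$, then $\chi$ rises by at most $d(v)-1$.*

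*Proof.* (1) Deleting $v$ lowers the total excess of the other vertices by $d(v)$. By (C1), cleaning does not lower it further. The old graph is clean and degrees do not increase, so no vertex has larger excess in the new state than in the old one. Hence $A$ loses at most $d(v)$.

If $v$ is not forced, then $G-v$ has minimum degree at least 2. Cleaning then consists only of bypasses, which change no excess.

(2) Consider one step that removes a vertex $u$, either the deletion of $v$ or a cleaning step. If $e(W)$ does not fall, then $\chi$ does not rise. If $e(W)$ falls by $j\ge1$, then $u$ and one of its neighbours were marked, so $\chi$ rises by exactly $j-1$. For the deletion of $v$ we have $j\le d(v)$. For a cleaning step we have $j\le1$, since a bypass that destroys two edges of $G[W]$ also creates one. ∎

Let $z$ be the positive root of $z^2+z^5=1$. Substitution gives $0.8087<z<0.81$, and hence $z^{-6}<3.58$.

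**Lemma 4.** *Whenever Rule 1 or Rule 2 is applied to a state, whatever the sign of its measure,*

$$\sum_{\text{children}} z^{-\mu(\text{child})}\le z^{-\mu(\text{parent})}.$$

*In particular, no child has larger measure than its parent.*

*Proof.* From parent to child, $D$ cannot increase, so $\lambda$ cannot decrease. Since $X\ge0$, we only overestimate the child's measure if we compute it with the parent's $\lambda$. We therefore keep $\lambda$ fixed.

Write $d=d(v)$. In Rule 2, let $f$ be the number of edges from $v$ to $W$, except that $f=1$ if $W=\emptyset$. With this convention, marking $v$ always changes $\chi$ by $1-f$. In Rule 2 we also have $f\le d$ and $\lambda d\le4.4$, and the choice of $v$ guarantees that

$$f\ge1\quad\text{whenever } d\le4. \tag{1}$$

Lemma 3 gives the following table. In the first row, $X$ loses at most 1 for $v$ itself and at most 3 for $W\setminus\{v\}$.

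| Operation | $\Delta k$ | $\Delta\chi\le$ | $\Delta X\ge$ | $\mu$ falls by at least |
|---|---|---|---|---|
| take in Rule 1 | $-1$ | $2$ | $-4$ | $4-4\lambda\ge0$ |
| take in Rule 2(b) | $-1$ | $0$ | $-d$ | $6-\lambda d\ge0$ |
| take in Rule 2(c) | $-1$ | $0$ | $-f$ | $p:=6-\lambda f$ |
| mark in Rule 2(a) or 2(c) | $0$ | $1-f$ | $d-2$ | $q:=\lambda(d-2)+f-1$ |

In Rule 2(a) we have $q\ge0$ by (1). It remains to show that $z^p+z^q\le1$ in Rule 2(c). The function $t\mapsto z^t$ is decreasing and convex. So if $p,q\ge m$ and $p+q\ge s\ge2m$, then $z^p+z^q\le z^m+z^{s-m}$.

*Case $d=4$.* Here $\lambda=1$ and $1\le f\le4$. Thus $p,q\ge2$ and $p+q=7$, which gives

$$z^p+z^q\le z^2+z^5=1.$$

*Case $d\ge5$.* Here $\lambda=4.4/d$, so $\lambda f\le4.4$ and $\lambda(d-2)\ge2.64$. Thus $p,q\ge1.6$ and $p+q=5+(1-\lambda)f+\lambda(d-2)\ge7.6$. Using $z<0.9^2$ and Bernoulli's inequality $0.9^{0.2}\le0.98$, we get

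$$z^p+z^q\le z^{1.6}+z^6<0.9^{3.2}+0.9^{12}<0.729\cdot0.98+0.283<1.\qquad∎$$

### Proof of Theorem 1

*Running time.* The root has measure $6k$. By Lemma 4, the sum of $z^{-\mu}$ over the states at any one depth is at most $z^{-6k}$. Each state that is not discarded contributes at least 1 to this sum. So at most $(2n+1)\,3.58^k$ states are not discarded, and each has at most two children.

*Any output is a solution.* When the algorithm produces output, the graph is empty and $\mu\ge0$, so the remaining budget is nonnegative. By (C2), the vertices taken form a solution of the input.

*If a solution exists, one is found.* Call a state $(G,W,k)$ *good* if $(G,k)$ has a solution and no solution contains a marked vertex of degree at least 4. If the input has a solution, then the root is good. Two facts hold in every good state.

* If some solution contains $v$, then take$(v)$ gives a good state. By (C2) the new state has a solution, and adding $v$ to any of its solutions gives a solution of the old state. Also, its marked vertices of degree at least 4 were already such vertices in the old state.
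* If $d(v)\le3$, or if no solution contains $v$, then mark$(v)$ gives a good state.

Together with (C3), these facts show that Rule 2 applied to a good state produces a good child.

The same holds for Rule 1, where $G[W]$ is a union of components of $G$. Let $S$ be a solution. Since the state is good, $S\cap W$ is a feedback vertex set of $G[W]$ contained in $L$. So $Y$ exists, and $(S\setminus W)\cup Y$ is a solution containing $v$.

Hence, if we ignore the test $\mu<0$, a path of good states leads from the root to a state with an empty graph. That state has a solution, so its budget, and therefore its measure, is nonnegative. By Lemma 4, $\mu\ge0$ along the whole path. No state on the path is discarded, and so the search produces output. ∎

## 5. A better constant

Counting excess only on the vertices we have decided to keep gives a better bound.

**Theorem 5.** *Theorem 1 holds with $3.449$ in place of $3.58$.*

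*Proof.* Let each state also record the set $F\subseteq W$ of surviving vertices that were marked by Rule 2(c). All vertices of $W\setminus F$ have degree at most 3. In Rule 1, use $L=W\setminus F$. Then no vertex of $F$ is ever taken.

Let $X_F\ge0$ be the total excess of $F$. Put $x=0.29$ and $y=0.76$. Put $a=1.255$ if $D=4$, and $a=1.23^{5/D}$ if $D\ge5$. In place of $z^{-\mu}$ use

$$\Phi=x^{-k}\,y^{-\chi}\,a^{-X_F},$$

and discard a state when $\Phi<1$. This test takes polynomial time, because $\Phi^D$ is a rational number of polynomial length (we may assume $k\le n$). When $W=\emptyset$ we have $\Phi=x^{-k}$.

We claim that the values of $\Phi$ at the children sum to at most its value at the parent. Since $a$ never decreases and $X_F\ge0$, we may keep $a$ fixed. Define $d$ and $f$ as before. By Lemma 3 with $A=F$, the rules with one child multiply $\Phi$ by at most

* $xa^3/y^2<0.574/0.5776<1$ in Rule 1;
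* $y^{f-1}\le1$ in Rule 2(a);
* $xa^d\le0.29\cdot\max(1.255^4,\,1.23^5)<1$ in Rule 2(b).

In Rule 2(c) the two factors sum to at most $xa^f+y^{f-1}a^{2-d}$.

If $d=4$, this expression is convex in $f\in[1,4]$. At $f=1$ it is less than $0.364+0.635<1$. At $f=4$ it is less than $0.720+0.279<1$.

If $d\ge5$, put $g=\min(f,5)$. Then $a^f\le1.23^g$ and $a^{d-2}\ge1.23^3$, so the expression is at most

$$0.29\cdot1.23^{\,g}+0.76^{\,g-1}/1.23^3 .$$

This is convex in $g\in[0,5]$. At $g=0$ it is less than $0.290+0.708<1$. At $g=5$ it is less than $0.817+0.180<1$. This proves the claim.

Now call a state *good* if it has a solution and no solution meets $F$. As before, taking a vertex that lies in some solution preserves goodness, and so does marking a vertex that lies in none. Rule 2(a) does not change $F$, and in Rule 1 every solution $S$ of a good state satisfies $S\cap W\subseteq L$. So the proof of Theorem 1 applies with $\Phi$ in place of $z^{-\mu}$. The running time is $O^*(x^{-k})$, and $1/x<3.449$. ∎
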